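\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cost}{\mathrm{cost}^{(2)}}
\newcommand{\costa}{\mathrm{cost}^{(\alpha)}}
\newcommand{\costp}{\mathrm{cost}^{(p)}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Har}{\mathrm{Har}}
\newcommand{\smax}{\sigma_{\mathrm{max}}}
\newcommand{\smin}{\sigma_{\mathrm{min}}}

\title{A Tight Analysis of $D^\alpha$ seeding for $k$-means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $D^\alpha$ seeding algorithm picks $k$ centers one by one, each with probability proportional to the $\alpha$-th power of its distance to the earlier ones. The case $\alpha=2$ is \texttt{$k$-means++}. For $\alpha>2$, Bamas, Nagarajan, and Svensson (2023) bounded its $k$-means cost in terms of a moment parameter $g_\alpha$, the ratio $\smax/\smin$ between the standard deviations of the clusters, and a factor $(\min\{\ell,\log k\})^{2/\alpha}$, where $\ell$ counts the scales of the cluster sizes. They asked whether this last factor is needed.

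We show that it is not. For every $\alpha>2$, the expected cost of $D^\alpha$ seeding is at most
\[
4\,(\lambda\, g_\alpha)^{2/\alpha}\left(\frac{\smax}{\smin}\right)^{2-4/\alpha},
\qquad \lambda=3+\min\left\{\frac{2}{\alpha-2},\ \ln k\right\},
\]
times the cost of any reference clustering. This bound is optimal up to an absolute constant, simultaneously for all values of $\alpha$, $g_\alpha$, $\smax/\smin$ and $k\ge3$, and the constant $4$ cannot be lowered. In particular, every fixed $\alpha>2$ gives a constant factor on mixtures of Gaussians with comparable variances and arbitrary weights, where the best previous guarantee was $O((\log\log k)^3)$. The proof gives each cluster an exponential clock, conditions on all the clocks, and uses a potential that is monotone by concavity.
\end{abstract}

\section{Introduction}
In the $k$-means problem we look for $k$ centers minimizing the total squared distance from the data points to their nearest centers. The usual approach in practice is to seed $k$ centers at random and then improve them with Lloyd's algorithm. The approximation guarantee of this approach comes from the seeding, which is our subject.

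\paragraph{Seeding by powers of the distance.}
Arthur and Vassilvitskii \cite{AV} proposed to draw each new center with probability proportional to the $\alpha$-th power of its distance to the current centers. When the objective uses the same exponent $\alpha$, the approximation ratio of this $D^\alpha$ seeding is $\Theta_\alpha(\log k)$. For $\alpha=2$ the logarithm is already lost on $k$ identical and well-separated clusters, because too many centers fall into clusters that already have one. A larger exponent favors the remaining clusters more strongly, and the experiments of Balcan, Dick, and White \cite{BDW} show that $\alpha>2$ can do better than $\alpha=2$.

\paragraph{The known guarantee.}
Bamas, Nagarajan, and Svensson \cite{BNS} gave a theoretical explanation. They proved that for $\alpha>2$ the expected $k$-means cost of $D^\alpha$ seeding is within a factor
\begin{equation}\label{eq:BNS}
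O\left(\frac{\alpha^2}{(\alpha/2-1)^{1+2/\alpha}}\cdot (g_\alpha)^{2/\alpha}\cdot\left(\frac{\smax}{\smin}\right)^{2-4/\alpha}\cdot(\min\{\ell,\log k\})^{2/\alpha}\right)
\end{equation}
of the cost of any reference clustering. Here $g_\alpha$ is a normalized $\alpha$-th moment of the clusters, $\smax$ and $\smin$ are their extreme standard deviations, and $\ell$ is the number of dyadic intervals that contain the size of some cluster. Two separate examples in \cite{BNS} show that the factors involving $g_\alpha$ and $\smax/\smin$ are each needed. Whether any dependence on $\ell$ or $k$ is needed was left open.

\paragraph{Our contributions.}
We answer this question and determine the worst-case ratio up to an absolute constant. In \eqref{eq:BNS}, the parameter $\ell$ can be replaced by $\alpha/(\alpha-2)$, and the leading function of $\alpha$ can be deleted (Theorem~\ref{thm:main}). So for fixed $\alpha>2$, neither the number of clusters nor their sizes enter the guarantee. One family of instances shows that the whole resulting product is necessary, for every choice of the parameters with $k\ge3$ (Theorem~\ref{thm:lower}).

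The upper bound comes from a statement that needs no assumption on the data (Theorem~\ref{thm:general}). In every metric space and for every $p<\alpha$, the $L^p$ error of $D^\alpha$ seeding is at most a constant times the optimal $L^\alpha$ error, and the constant does not depend on $k$.

\subsection{Further related works}
For $\alpha=2$, the bound $8(\ln k+2)$ of \cite{AV} was improved to $5(\ln k+2)$ by Makarychev, Reddy, and Shan \cite{MRS}. Very recently Reddy \cite{Reddy} found the exact ratio, which is $2\ln k+O(1)$, and Kaplan and Naori \cite{KN} improved the constants for all exponents. These works use the same exponent for sampling and for the cost. Combined with Jensen's inequality, bounds of that kind do control the $k$-means cost of $D^\alpha$ seeding, but they keep the factor $(\log k)^{2/\alpha}$. Other ways to avoid the logarithm are to open more centers \cite{ADK,Wei}, to add local search \cite{LS}, to assume separation \cite{ORSS}, or, with constant probability, to choose $k$ at random \cite{Rozhon}.

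Our proof uses three existing ideas: the bound of \cite{AV} on the cost of a cluster after its first center, Dasgupta's method \cite{Dasgupta} of charging missed clusters to wasted centers, and a continuous-time view of the seeding, as in the exponential race of \cite{MRS}. The potential function and the inequality it yields (Lemma~\ref{lem:key}) are, to our knowledge, new.

\subsection{Preliminaries and notations}
The input $\X$ is a multiset of $n\ge k$ points in a space with metric $d$. The space is Euclidean, except in Theorem~\ref{thm:general} and its proof, where it is arbitrary. For $S\subseteq\X$, a set $Z$ of centers and $p>0$, let
\[
\costp(S,Z):=\sum_{x\in S}d(x,Z)^p,\qquad d(x,Z):=\min_{z\in Z}d(x,z).
\]
In $D^\alpha$ seeding, the center $z_1$ is uniform in $\X$. Given $Z_i=\{z_1,\dots,z_i\}$ with $i<k$, the center $z_{i+1}$ equals $x\in\X$ with probability $d(x,Z_i)^\alpha/\costa(\X,Z_i)$. The output is $Z_k$. If $\X$ has fewer than $k$ distinct locations, the algorithm covers them all and stops with cost zero. We exclude this trivial case.

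\section{Our Results}\label{sec:results}
Fix a partition $\CC$ of $\X$ into $k$ nonempty clusters. It need not be optimal. We use the following quantities.
\begin{enumerate}
\item The \emph{pairwise moments} are
\[
M(C):=\frac1{|C|}\sum_{x,y\in C}d(x,y)^\alpha,\qquad M:=\sum_{C\in\CC}M(C).
\]
\item A Euclidean cluster $C$ with mean $\mu_C$ has variance $\sigma_C^2:=\cost(C,\mu_C)/|C|$. The cost of $\CC$ is $\OPT:=\sum_C|C|\sigma_C^2$, which we assume to be positive. We write $\smax$ and $\smin$ for the largest and smallest $\sigma_C$, and put $\bar\sigma:=\sqrt{\OPT/n}\ge\smin$.
\item The parameter $g_\alpha$ of \cite{BNS} is the least number such that $M(C)\le g_\alpha|C|\sigma_C^\alpha$ for all $C\in\CC$. Two independent uniform points of $C$ have mean squared distance $2\sigma_C^2$, so Jensen's inequality gives $g_\alpha>2^{\alpha/2}$ for $\alpha>2$.
\end{enumerate}
For $\alpha>2$ we also set
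\[
\lambda:=3+\min\left\{\frac2{\alpha-2},\ \ln k\right\}.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\alpha>2$ and every clustering $\CC$, the output of $D^\alpha$ seeding satisfies
\[
\E\big[\cost(\X,Z_k)\big]\le 4\,(\lambda\,g_\alpha)^{2/\alpha}\left(\frac{\smax}{\bar\sigma}\right)^{2-4/\alpha}\OPT .
\]
In particular, the same bound holds with $\smin$ in place of $\bar\sigma$.
\end{theorem}

It follows from the case $p=2$ of the next theorem. Both are proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:general}
Let $\X$ lie in any metric space, let $\alpha\ge1$ and $0<p<\alpha$, and put $\lambda_p:=3+\min\{p/(\alpha-p),\ln k\}$. For every clustering $\CC$, the output of $D^\alpha$ seeding satisfies
\begin{equation}\label{eq:general}
\frac{\E[\costp(\X,Z_k)]}{n}\le 2^p\left(\frac{\lambda_p M}{n}\right)^{p/\alpha}.
\end{equation}
Consequently, for every set $Z^*$ of $k$ centers,
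\begin{equation}\label{eq:general2}
\frac{\E[\costp(\X,Z_k)]}{n}\le 4^p\left(\frac{\lambda_p\,\costa(\X,Z^*)}{n}\right)^{p/\alpha}.
\end{equation}
\end{theorem}

We prove two lower bounds in Appendix~\ref{app:lower}. The first matches Theorem~\ref{thm:main} in all parameters at once.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For all $\alpha>2$, $k\ge3$, $G>2^{\alpha/2}$ and $\rho\ge1$, there is a Euclidean instance with an optimal $k$-means clustering for which $g_\alpha\le G$, $\smax/\smin=\rho$, and
\[
\E\big[\cost(\X,Z_k)\big]\ge c\,(\lambda\,G)^{2/\alpha}\rho^{2-4/\alpha}\,\OPT .
\]
The clusters have at most two different sizes.
\end{theorem}

\begin{theorem}\label{thm:four}
For every $\delta>0$ and all sufficiently large $\alpha$, there are a Euclidean instance and a clustering with $\smax=\smin$ such that
$\E[\cost(\X,Z_k)]\ge(4-\delta)(\lambda\,g_\alpha)^{2/\alpha}\,\OPT$.
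\end{theorem}

\subsection{Discussion of the bounds}
\paragraph{The dependence on $\alpha$ and $k$.}
With $\varepsilon=1-2/\alpha$ we have $\lambda\le3/\varepsilon$ and $(3/\varepsilon)^\varepsilon\le3$, hence $\lambda/3\le\lambda^{2/\alpha}\le\lambda$. For $k\ge3$, the worst ratio over instances with $g_\alpha\le G$ and $\smax/\smin\le\rho$ is therefore
\[
\Theta\left(\min\left\{\frac{\alpha}{\alpha-2},\ \log k\right\}\cdot G^{2/\alpha}\cdot\rho^{2-4/\alpha}\right),
\]
with absolute implied constants. The full logarithm of \texttt{$k$-means++} persists only while $\alpha-2=O(1/\log k)$. Theorem~\ref{thm:four} identifies the best constant as $\alpha\to\infty$. We do not determine the exact constant for a fixed $\alpha$.

\paragraph{Other objectives.}
Theorem~\ref{thm:general} also applies to \texttt{$k$-means++} itself. Take $p=1$ and $\alpha=2$ in \eqref{eq:general2}. For every $k$, the expected average distance to the centers is at most $8$ times the optimal root-mean-square distance.

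\begin{remark}[Mixtures of Gaussians]\label{rem:gauss}
Draw $\X$ from a mixture of $k$ Gaussians with arbitrary means and weights, and cluster the points by component. As $n\to\infty$, the parameters converge almost surely to their population values. For independent $x,y\sim\mathcal N(\mu,\Sigma)$ we can write $\|x-y\|^2=2\sum_is_i\gamma_i^2$, where the $s_i$ are the eigenvalues of $\Sigma$ and the $\gamma_i$ are standard normal. By Minkowski's inequality, the population value of $g_\alpha$ is at most $2^{\alpha/2}\,\E|\gamma_1|^\alpha$, in any dimension. Thus every fixed $\alpha>2$ gives a constant factor when the variances are comparable. For example, $g_4\le12$, so on large samples $D^4$ seeding is within a factor $28\,\smax/\smin$ of this clustering. The guarantees of \cite{BNS} for arbitrary weights are $O(\log^{2/\alpha}k)$ for fixed $\alpha$, and $O((\log\log k)^3)$ when $\alpha$ is tuned to $k$.
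\end{remark}

\subsection{On the choice of \texorpdfstring{$\alpha$}{alpha}}
When the variances are far apart, it pays to take $\alpha$ close to $2$. The dependence on their ratio then becomes logarithmic, still with no dependence on $k$.

\begin{corollary}
Let $\rho\ge\smax/\bar\sigma$ and $\alpha=2+2/(1+2\ln\rho)$. Then
\[
\E\big[\cost(\X,Z_k)\big]\le 8e\,(2+\ln\rho)\sqrt{g_4}\cdot\OPT .
\]
\end{corollary}
\begin{proof}
We have $\lambda\le4+2\ln\rho$ and $\rho^{2-4/\alpha}=\rho^{1/(1+\ln\rho)}\le e$. Since $\alpha\le4$, monotonicity of power means gives $(g_\alpha)^{2/\alpha}\le\sqrt{g_4}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}
Following \cite{Dasgupta,BNS}, a cluster is \emph{hit} once one of its elements has been chosen as a center, and is \emph{undiscovered} before that. A center is \emph{wasted} if its cluster was already hit. We run the seeding in continuous time. Let $Z(t)$ be the set of centers chosen up to and including time $t$. Let $H(t)$ and $U(t)$ be the corresponding sets of hit and undiscovered clusters, and let $w(t)$ be the number of wasted centers. Put
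\[
r_C(t):=\costa(C,Z(t)),\qquad h(t):=\sum_{C\in H(t)}r_C(t).
\]
Each $r_C$ is a nonincreasing step function.

\paragraph{The clocks.}
Give each cluster $C$ an independent exponential random variable $\xi_C$ of mean $1$, its \emph{clock}, and write $\xi=(\xi_C)_{C\in\CC}$. The \emph{progress} of $C$ is
\[
\pi_C(t):=\frac1{\xi_C}\int_0^t r_C(s)\,ds .
\]
An undiscovered cluster receives a center when its progress reaches $1$, and wasted centers arrive at rate $h(t)$.

Formally, $z_1$ is drawn uniformly at time $t_1=0$. Suppose that $z_i$, with $i<k$, was added at time $t_i$. Draw a fresh exponential variable $\eta_i$ of mean $1$, and let $t_{i+1}-t_i$ be the smallest of the delays
\begin{equation}\label{eq:delays}
\frac{\eta_i}{h(t_i)}\qquad\text{and}\qquad\frac{\xi_C\,(1-\pi_C(t_i))}{r_C(t_i)}\quad\text{for }C\in U(t_i).
\end{equation}
A delay with denominator zero is infinite. If the first delay is the smallest, $z_{i+1}$ is drawn from the union of the hit clusters. Otherwise it is drawn from the cluster with the smallest delay. In both cases we use fresh randomness, with probabilities proportional to $d(\cdot,Z_i)^\alpha$. The process ends at time $T:=t_k$.

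\begin{lemma}\label{lem:law}
The sequence $z_1,\dots,z_k$ is distributed as in $D^\alpha$ seeding. Almost surely, the smallest delay in each step is positive, finite and unique.
\end{lemma}
\begin{proof}
We show by induction that, given $(t_j,z_j)_{j\le i}$, the residuals $\xi_C(1-\pi_C(t_i))$ for $C\in U(t_i)$ are independent exponentials of mean $1$. This is clear for $i=1$. If it holds for some $i<k$, the delays \eqref{eq:delays} are independent exponentials with rates $h(t_i)$ and $r_C(t_i)$. These rates sum to $\costa(\X,Z_i)>0$. So the minimum is almost surely positive, finite and unique, and each delay attains it with probability proportional to its rate. Hence $z_{i+1}=x$ with probability $d(x,Z_i)^\alpha/\costa(\X,Z_i)$.

Given the value of the minimum and the delay that attains it, the residuals of the clusters that remain undiscovered are again independent exponentials of mean $1$, by memorylessness. The draw of $z_{i+1}$ reveals nothing more about them.
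\end{proof}

\paragraph{The potential function.}
Let $\CC'$ consist of the $k-1$ clusters that do not contain $z_1$. Sort their progress values at time $t$ as $\pi_{(1)}(t)\le\dots\le\pi_{(k-1)}(t)$. For $0\le j\le k-1$ let
\[
F_j(t):=\sum_{i=1}^j\pi_{(i)}(t)=\min_{S\subseteq\CC',\ |S|=j}\ \sum_{C\in S}\pi_C(t).
\]
The functions $\pi_C$, $\pi_{(j)}$ and $F_j$ are continuous, nondecreasing and piecewise linear on $[0,T]$, with finitely many pieces. Each $\pi_C$ is concave, because $r_C$ is nonincreasing. As a minimum of concave functions, \emph{each $F_j$ is concave}. A prime will always denote the left derivative. Our potential is
\[
\phi(t):=F'_{w(t)}(t)\quad\text{for }0<t\le T,\qquad \phi(0):=0 .
\]

\paragraph{Some intuition.}
After $w$ wasted centers, at least $w$ clusters will be missed. The potential guesses that these are the $w$ clusters with the least progress, and adds up their speeds $r_C/\xi_C$. The guess may change, but a cluster can only be overtaken by a faster one, so such a change lowers the potential. A wasted center raises the potential by the speed of the next cluster in the ranking. That speed has integral at most $1$ over the whole run, since the progress of an undiscovered cluster lies between $0$ and $1$.

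The potential of \cite{BNS} needs the clusters being compared to have similar sizes. It is therefore summed over size classes, which is where $\ell$ comes from. Our potential does not involve sizes. They enter only at the end, through H\"older's inequality.

\subsection{The potential bounds the undiscovered clusters}
By Lemma~\ref{lem:law}, almost surely
\begin{equation}\label{eq:U}
U(t)=\{C\in\CC':\pi_C(t)<1\}\qquad\text{for all }t\le T.
\end{equation}
Each center either hits a new cluster or is wasted, so $|Z(t)|=k-|U(t)|+w(t)$. Therefore
\begin{equation}\label{eq:count}
w(t)<|U(t)|\quad\text{for }t<T,\qquad\text{and}\qquad w(T)=|U(T)|.
\end{equation}

\begin{lemma}\label{lem:final}
Almost surely, $\sum_{C\in U(T)}r_C(T)/\xi_C\le\phi(T)$.
\end{lemma}
\begin{proof}
If $U(T)$ is empty, both sides are zero. Otherwise, by \eqref{eq:U}, the clusters of $U(T)$ have strictly less progress at time $T$ than all other clusters of $\CC'$. By continuity this also holds shortly before $T$. There are $w(T)$ of them by \eqref{eq:count}, so $F_{w(T)}=\sum_{C\in U(T)}\pi_C$ on a left neighborhood of $T$. Thus $\phi(T)=\sum_{C\in U(T)}r_C(T-)/\xi_C$, and $r_C(T-)\ge r_C(T)$.
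\end{proof}

\subsection{The hit clusters}
The next lemma is the argument of \cite{AV}, written in terms of $M(C)$.

\begin{lemma}\label{lem:firsthit}
Let $Z$ be a nonempty set of centers with $\costa(C,Z)>0$. Draw $z\in C$ with probability proportional to $d(z,Z)^\alpha$. Then $\E[\costa(C,Z\cup\{z\})]\le2^\alpha M(C)$.
\end{lemma}
\begin{proof}
Put $r=\costa(C,Z)$ and $a_z=\costa(C,z)$. For all $x,z\in C$, the triangle inequality and convexity give $d(z,Z)^\alpha\le2^{\alpha-1}(d(z,x)^\alpha+d(x,Z)^\alpha)$. Averaging over $x$ yields $d(z,Z)^\alpha\le2^{\alpha-1}(a_z+r)/|C|$. After $z$ is added, the cost of $C$ is at most $\min\{a_z,r\}$. Since $(a_z+r)\min\{a_z,r\}\le2a_zr$, the expected cost is at most
\[
\sum_{z\in C}\frac{2^{\alpha-1}(a_z+r)}{|C|\,r}\min\{a_z,r\}\le\frac{2^\alpha}{|C|}\sum_{z\in C}a_z=2^\alpha M(C).\qedhere
\]
\end{proof}

Let $Y_C$ be the $\alpha$-cost of $C$ just after it receives its first center, with $Y_C=0$ if it never does. Let $Y=\sum_CY_C$.

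\begin{lemma}\label{lem:Y}
We have $h(t)\le Y$ for all $t\le T$, and $\E[Y\mid\xi]\le2^\alpha M$.
\end{lemma}
\begin{proof}
The first statement holds because costs never increase. For the second, fix $C$ and $i$. Condition on $\xi$, on the run before the $i$-th center, and on the event that the $i$-th center is the first one in $C$. If $i=1$, this center is uniform in $C$, and $Y_C$ has conditional mean $M(C)$. If $i>1$, the event is decided by the delays \eqref{eq:delays}, and the center is then drawn inside $C$ with fresh randomness. So Lemma~\ref{lem:firsthit} bounds the conditional mean by $2^\alpha M(C)$. The events for different $i$ are disjoint, hence $\E[Y_C\mid\xi]\le2^\alpha M(C)$. Now sum over $C$.
\end{proof}

\subsection{The growth of the potential}
For $0<t\le T$, define the \emph{price} of wasting a center at time $t$ as
\[
v(t):=\pi'_{(j)}(t)\ge0,\qquad\text{where }j=w(t-)+1 .
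\]
The index $j$ is at most $k-1$ by \eqref{eq:count}. Let $W=w(T)$, and let $s_1<\dots<s_W$ be the arrival times of the wasted centers. The next two lemmas hold for almost every individual run.

\begin{lemma}\label{lem:jumps}
We have $\phi(T)\le\sum_{j=1}^Wv(s_j)$.
\end{lemma}
\begin{proof}
If $W=0$, both sides are zero. Otherwise, note that $v(s_j)=\pi'_{(j)}(s_j)$. Thus $F_1'(s_1)=v(s_1)$, and for $j\ge2$ the concavity of $F_{j-1}$ gives
\[
F'_j(s_j)=F'_{j-1}(s_j)+v(s_j)\le F'_{j-1}(s_{j-1})+v(s_j).
\]
So $F'_W(s_W)\le\sum_jv(s_j)$. By concavity again, $\phi(T)=F'_W(T)\le F'_W(s_W)$.
\end{proof}

\begin{lemma}\label{lem:budget}
We have $\int_0^Tv(t)\,dt\le1$.
\end{lemma}
\begin{proof}
Consider $\Pi(t):=\pi_{(w(t)+1)}(t)$ for $0\le t<T$. It starts at $0$ and has derivative $v(t)$ at all but finitely many times. It can jump only when $w$ increases, and these jumps are upward because the $\pi_{(j)}$ are sorted. Hence $\int_0^tv(s)\,ds\le\Pi(t)$. By \eqref{eq:U} and \eqref{eq:count}, at least $w(t)+1$ clusters of $\CC'$ have progress below $1$ at any time $t<T$. So $\Pi(t)<1$, and we let $t$ tend to $T$.
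\end{proof}

We now average over the arrival times of the wasted centers, keeping the clocks fixed.

\begin{lemma}\label{lem:compensate}
We have $\E\big[\sum_{j=1}^Wv(s_j)\bigm|\xi\big]=\E\big[\int_0^Th(t)v(t)\,dt\bigm|\xi\big]$.
\end{lemma}
\begin{proof}
Fix $i<k$, and condition on $\xi$ and on the run up to and including $z_i$. This determines $h:=h(t_i)$ and the smallest delay $\tau\in(0,\infty]$ of an undiscovered cluster in \eqref{eq:delays}. Until the next center arrives, all the $\pi_C$ are linear with known slopes. So the conditioning also determines a bounded function $\bar v\ge0$ such that $v(t_i+s)=\bar v(s)$ for $0<s\le t_{i+1}-t_i$. The right endpoint is included because $v$ is defined by left limits and left derivatives.

Suppose that $h>0$. The delay $\zeta=\eta_i/h$ is exponential with rate $h$, we have $t_{i+1}-t_i=\min\{\zeta,\tau\}$, and $z_{i+1}$ is wasted exactly when $\zeta<\tau$. Under the conditioning, Fubini's theorem gives
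\[
\E\big[v(t_{i+1})\,\mathbf 1\{z_{i+1}\text{ is wasted}\}\big]
=\int_0^\tau\bar v(s)\,he^{-hs}\,ds
=\E\int_0^{\min\{\zeta,\tau\}}h\,\bar v(s)\,ds
=\E\int_{t_i}^{t_{i+1}}h(t)v(t)\,dt .
\]
If $h=0$, the first and last expressions both vanish. Average over the run up to $z_i$, and sum over $i=1,\dots,k-1$.
\end{proof}

Together, these lemmas give our key inequality.

\begin{lemma}\label{lem:key}
Almost surely,
\[
\E\Bigg[\sum_{C\in U(T)}\frac{\costa(C,Z_k)}{\xi_C}\ \Bigg|\ \xi\Bigg]\le2^\alpha M .
\]
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:final}, \ref{lem:jumps} and \ref{lem:compensate}, the left side is at most $\E[\int_0^Th(t)v(t)\,dt\mid\xi]$. Since $h(t)\le Y$, Lemma~\ref{lem:budget} bounds the integral by $Y$. Lemma~\ref{lem:Y} finishes the proof.
\end{proof}

\subsection{Putting it together}
It remains to remove the clocks from Lemma~\ref{lem:key}. Put $\omega_C:=\max\{1,\xi_C\}$.

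\begin{lemma}\label{lem:moment}
For every $q>0$ we have $(\E\,\omega_C^q)^{1/q}\le(q+3)/2$.
\end{lemma}
\begin{proof}
Let $j=\lceil q\rceil\le q+1$. By monotonicity of power means, it suffices to show $\E\,\omega_C^j\le((j+2)/2)^j$. For $j=1$ we have $\E\,\omega_C=1+1/e\le3/2$. For $j\ge2$, the AM--GM inequality gives
$\E\,\omega_C^j\le1+j!\le1+((j+1)/2)^j\le((j+2)/2)^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\beta=p/\alpha$ and $q=\beta/(1-\beta)=p/(\alpha-p)$. Write $\omega_x=\omega_C$ for $x\in C$. We use $\omega_C\ge1$ and Lemma~\ref{lem:Y} for the hit clusters, and $\omega_C\ge\xi_C$ and Lemma~\ref{lem:key} for the others. This gives
\[
\E\sum_{x\in\X}\frac{d(x,Z_k)^\alpha}{\omega_x}\le2\cdot2^\alpha M .
\]
Now let $x$ be a uniform point of $\X$, independent of the run. H\"older's inequality, over both $x$ and the run, yields
\begin{align*}
\E\,d(x,Z_k)^p=\E\left[\left(\frac{d(x,Z_k)^\alpha}{\omega_x}\right)^{\beta}\omega_x^{\beta}\right]
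&\le\left(\E\,\frac{d(x,Z_k)^\alpha}{\omega_x}\right)^{\beta}\big(\E\,\omega_x^q\big)^{1-\beta}\\
&\le\left(\frac{2\cdot2^\alpha M}{n}\right)^{\beta}\left(\frac{q+3}2\right)^{\beta}
=2^p\left(\frac{(3+q)M}{n}\right)^{\beta}.
\end{align*}
Here we used Lemma~\ref{lem:moment} and $q(1-\beta)=\beta$.

For the bound in terms of $k$, observe that
\[
\costa(\X,Z_k)\le Y+\Big(\max_{C\in\CC}\xi_C\Big)\sum_{C\in U(T)}\frac{\costa(C,Z_k)}{\xi_C}.
\]
We condition on $\xi$, apply Lemmas~\ref{lem:Y} and \ref{lem:key}, and use $\E\max_C\xi_C=\sum_{j=1}^k1/j\le1+\ln k$. The result is $\E[\costa(\X,Z_k)]\le(2+\ln k)\,2^\alpha M$, which recovers the logarithmic bound of \cite{AV}. Jensen's inequality then gives $\E\,d(x,Z_k)^p\le2^p((2+\ln k)M/n)^\beta$. This proves \eqref{eq:general}.

For \eqref{eq:general2}, group the points by their nearest center in $Z^*$, and split groups if necessary to obtain $k$ nonempty clusters. If $z$ is the center serving $C$, then $d(x,y)^\alpha\le2^{\alpha-1}(d(x,z)^\alpha+d(y,z)^\alpha)$ gives $M(C)\le2^\alpha\costa(C,z)$. So $M\le2^\alpha\costa(\X,Z^*)$, and we apply \eqref{eq:general}.
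\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p=2$, inequality \eqref{eq:general} bounds the expected cost by $4\,n^{1-2/\alpha}(\lambda M)^{2/\alpha}$. Substitute $n=\OPT/\bar\sigma^2$ and
\[
M\le g_\alpha\sum_{C\in\CC}|C|\sigma_C^\alpha\le g_\alpha\,\smax^{\alpha-2}\,\OPT .\qedhere
\]
\end{proof}

\appendix
\section{Lower bounds}\label{app:lower}

\subsection{The dependence on all parameters is tight}
We prove Theorem~\ref{thm:lower}. The instance has one cluster that keeps attracting wasted centers, and $k-1$ identical clusters that compete for the rest. This layout appears in \cite{BNS} for the factor $\smax/\smin$, and in \cite{KN,Reddy} for the factor $\log k$. We add outliers to the first cluster and tune the sizes and distances so that the three losses multiply.

\paragraph{The parameters.}
Put
\[
K=k-1,\qquad m=\min\Big\{\frac\alpha{\alpha-2},\ \ln K\Big\},\qquad y=\frac{Ke^{-m}}2,\qquad L=\ln\frac K{y+1}.
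\]
The instance will be tuned so that at least about $y$ clusters are missed on average. We have $m\ge\ln2$ and $y\ge1/2$. Hence $y+1\le3y$ and $L\ge m-\ln(3/2)\ge\ln(4/3)$. Also $k\le 3K/2$, so $\lambda\le3+m+\ln(3/2)\le L+3+2\ln(3/2)$. It follows that
\begin{equation}\label{eq:params}
\lambda\le15L,\qquad \frac{KL}{y}\ge4\ln\frac43>\frac{10}9,\qquad \Big(\frac yK\Big)^{1-2/\alpha}\ge\frac1{2e}.
\end{equation}
Let $b=(G-2^{\alpha/2})/3>0$ and $G_0=2^{\alpha/2}+b\ge G/3$. Define $\Delta$ by
\[
\Delta^\alpha=\frac9{10}\cdot\frac{KL}y\cdot\rho^{\alpha-2}\,G_0 .
\]
By \eqref{eq:params}, $\Delta^2>2$.

\paragraph{The instance.}
A \emph{star} with mean $\mu$ and arm lengths $a_1,a_2,\dots$ consists of the points $\mu\pm a_ie_i$, where the $e_i$ are unit vectors. All means and all arm directions in the instance are mutually orthogonal. Let $J$ be a large integer. Asymptotic notation refers to $J\to\infty$ with $\alpha,k,G,\rho$ fixed. The clusters are the following stars.
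\begin{enumerate}
\item The cluster $A$ has $J$ long arms of length $\theta(bJ)^{1/\alpha}$ and $J^2-J$ short arms of length $\theta$. We choose $\theta$ so that $\sigma_A=\rho$. Since $\alpha>2$, the long arms contribute a vanishing share of the variance, so $\theta\to\rho$. The mean of $A$ has norm $R\ge1$, which we choose last.
\item Each of $B_1,\dots,B_K$ has $\lceil J^2\rho^2/K\rceil$ arms of length $1$, and a mean of squared norm $\Delta^2/2-1$. So points in different $B_i$ are at distance exactly $\Delta$.
\end{enumerate}
Write $n_B=|B_i|$. Then $\smax/\smin=\rho$, and
\begin{equation}\label{eq:sizes}
Kn_B=(1+o(1))|A|\rho^2,\qquad \OPT=|A|\rho^2+Kn_B\le2Kn_B .
\end{equation}

\begin{claim}
For large $J$, this clustering is optimal and has $g_\alpha\le G$.
\end{claim}
\begin{proof}
In $B_i$, all distances are at most $2$, and all but a vanishing fraction equal $\sqrt2$. So $M(B_i)/|B_i|\to2^{\alpha/2}<G$. In $A$, consider the average of $(\|x-x'\|/\theta)^\alpha$ over ordered pairs. Pairs on short arms contribute $2^{\alpha/2}+o(1)$. Pairs with exactly one point on a long arm contribute $(1+o(1))\frac2J\cdot bJ$. Pairs on long arms contribute at most $J^{-2}2^\alpha bJ=o(1)$. The total tends to $2^{\alpha/2}+2b<G$.

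For optimality we use the spectral bound of \cite{Zha}. Let $Q$ be the Gram matrix of the points. A partition $S_1,\dots,S_k$ has $k$-means cost $\operatorname{tr}Q-\sum_j\mathbf 1_{S_j}^\top Q\,\mathbf 1_{S_j}/|S_j|$. The vectors $\mathbf 1_{S_j}/\sqrt{|S_j|}$ are orthonormal. By Ky Fan's maximum principle, the subtracted sum is at most the sum of the $k$ largest eigenvalues of $Q$.

The nonzero eigenvalues of $Q$ are those of $\sum_{x\in\X}xx^\top$. By orthogonality, they are $|C|\,\|\mu_C\|^2=\Omega(J^2)$ for each cluster $C$, and $2a^2=O(J)$ for each arm of length $a$. For large $J$, the $k$ largest are those of the clusters. So every partition costs at least the sum of $2a^2$ over all arms, which is $\OPT$.
\end{proof}

Let $\mathcal G$ be the event that exactly one of $z_1,z_2$ lies in $A$. For fixed $J$, its probability tends to $1$ as $R\to\infty$. We take $R$ so large that $\mathbb P[\mathcal G]\ge1/2$, and that the distance between $A$ and $\bigcup_iB_i$ exceeds the diameters of both sets. Let $W$ be the final number of undiscovered clusters, which is also the number of wasted centers.

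\begin{claim}\label{cla:missed}
For large $J$, we have $\E[W\mid\mathcal G]\ge y$.
\end{claim}
\begin{proof}
Assume $\mathcal G$ and consider any later draw. The points of $A$ are served by centers in $A$, and at most $k$ arms contain a center. A point on any other arm is at distance at least $\sqrt2\,\theta$ from the centers if its arm is short, and at least $\theta(bJ)^{1/\alpha}$ if it is long. So the $\alpha$-cost $h$ of the hit clusters satisfies $h\ge(1-o(1))|A|\rho^\alpha G_0$, uniformly over all histories. Each undiscovered cluster has $\alpha$-cost $r=n_B\Delta^\alpha$. By \eqref{eq:sizes} and the choice of $\Delta$, we have $r/h\le L/y$ for large $J$.

Let $u\ge1$ be the current number of undiscovered clusters, and put $\Har(u)=\sum_{j=1}^u1/j$. In this draw, the expected decrease of $\Har(u)$ is
\[
\frac{ur}{h+ur}\cdot\frac1u=\frac rh\cdot\frac h{h+ur}\le\frac Ly\cdot\mathbb P[\text{the draw is wasted}].
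\]
After the first two draws, $u=K-1$. Let $\bar W=\E[W\mid\mathcal G]$. Summing over the remaining draws and using Jensen's inequality, we get
\[
\frac Ly\,\bar W\ge\E\big[\Har(K-1)-\Har(W)\bigm|\mathcal G\big]\ge\E\Big[\ln\frac K{W+1}\Bigm|\mathcal G\Big]\ge\ln\frac K{\bar W+1}.
\]
If $\bar W<y$, the left side would be less than $L$ and the right side greater than $L$. So $\bar W\ge y$.
\end{proof}

On $\mathcal G$, each undiscovered cluster has $k$-means cost $n_B\Delta^2$. By Claim~\ref{cla:missed}, \eqref{eq:params} and \eqref{eq:sizes},
\[
\frac{\E[\cost(\X,Z_k)]}{\OPT}\ge\frac{y\,\Delta^2}{4K}
=\frac14\Big(\frac yK\Big)^{1-2/\alpha}\Big(\frac{9LG_0}{10}\Big)^{2/\alpha}\rho^{2-4/\alpha}
\ge\frac1{8e}\Big(\frac{\lambda G}{50}\Big)^{2/\alpha}\rho^{2-4/\alpha}.
\]
This proves Theorem~\ref{thm:lower} with $c=1/(400e)$.\qed

\subsection{The constant 4 is tight}
We prove Theorem~\ref{thm:four}. We use many copies of the example of \cite{MRS}, a cluster made of a heavy core and one outlier. Kaplan and Naori \cite{KN} give a related lower bound on the $\alpha$-cost for large exponents.

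Let $\alpha>4$, $N=\lfloor2^\alpha/\alpha\rfloor$ and $s=\lceil\sqrt k\,\rceil$, and let $e_0,\dots,e_{k-1}$ be orthonormal. For $1\le i<k$, the cluster $C_i$ has a \emph{core} of $N-1$ points at $e_i$ and one \emph{outlier} at $2e_i$. The cluster $C_0$ has $s(N-1)$ points at the origin and $s$ points at $e_0$. Thus $n=N(k-1+s)$. All clusters have the same variance, and all have $M(C)/|C|=2(N-1)/N^2\le2/N$. Since $\lambda\le4$,
\begin{equation}\label{eq:four}
(\lambda\,g_\alpha)^{2/\alpha}\,\OPT\le n\,(8/N)^{2/\alpha}.
\end{equation}

We show that few cores receive a center. Distinct locations are at distance between $1$ and $3$. So as long as the origin is not a center, each draw selects it with probability at least $s(N-1)/(3^\alpha n)$. The expected number of draws in this phase is therefore $O_\alpha(\sqrt k)$.

Suppose now that the origin is a center before draw $t$. The cores have total $\alpha$-cost at most $kN$. At least $k-t$ of the clusters $C_1,\dots,C_{k-1}$ are undiscovered, and each of their outliers has $\alpha$-cost $2^\alpha$. If $k-t\ge k/\sqrt\alpha$, the draw lands in a core with probability at most
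\[
\frac{kN}{(k-t)\,2^\alpha}\le\frac1{\sqrt\alpha}.
\]
There are at most $k/\sqrt\alpha+1$ other values of $t$. Altogether, the expected number of cores with a center is at most $2k/\sqrt\alpha+O_\alpha(\sqrt k)$.

A core without a center has $k$-means cost at least $N-1$. With \eqref{eq:four}, this gives
\[
\liminf_{k\to\infty}\ \frac{\E[\cost(\X,Z_k)]}{(\lambda\,g_\alpha)^{2/\alpha}\,\OPT}\ \ge\ \Big(1-\frac1N\Big)\Big(1-\frac2{\sqrt\alpha}\Big)\Big(\frac N8\Big)^{2/\alpha}.
\]
The right side tends to $4$ as $\alpha\to\infty$, which proves Theorem~\ref{thm:four}.\qed

\end{document}
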